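\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\g{\mathfrak g}
\def\RR{\mathcal R}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\F{\mathbb F}
\def\S{\mathbb S}
\def\Rc{\check{\mathbb R}}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\bi{\mathbf i}
\def\id{\mathrm{id}}
\def\half{\tfrac12}

\begin{document}

\begin{center}
{\LARGE\bf Factorization of the R-matrix\\[2mm] for an arbitrary simple Lie algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\noindent{\bf Abstract.} For every simple Lie algebra we construct the rational R-matrix on a family of representations of the Yangian by differential operators. It is a product of $\RR$-operators, each of which exchanges one pair of parameters. One closed formula gives the $\RR$-operators in all types, as finite products of exponentials of Chevalley generators and Gamma functions of Euler operators. In types $A$, $D$ and $E$ the same formula defines unitary operators over every local field, and we prove the Coxeter relations and the Yang--Baxter equation as exact identities between them.

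{\small\tableofcontents}

\section{Introduction}

A rational R-matrix intertwines the two tensor products of a pair of representations of the Yangian $Y(\g)$ \cite{Dr}. It can be found from its spectral decomposition when the tensor product has no multiplicities. Derkachov \cite{D} proposed a method which does not need this assumption. A generic representation of $s\ell(2)$ or $s\ell(3)$, together with the spectral parameter, is described by two or three numbers, and the R-matrix exchanges these numbers between two sites. He showed that they can be exchanged one at a time by explicit operators.

The method was extended to $s\ell(n)$ and to the unitary principal series of $SL(n,\mathbb C)$ in \cite{DM1,DM2}; see \cite{DKK} for the Coxeter relations and \cite{GK} for $GL_2(\mathbb Q_p)$. It also applies to special representations of $so(p+1,q+1)$ \cite{CDI}. For a general $\g$ its starting point is missing: there is no evaluation homomorphism $Y(\g)\to U(\g)$, hence no Lax operator on the flag variety. The R-matrices available in all types are defined recursively \cite{GTLW} or by a cyclicity argument \cite{HZ}. Zhang \cite{Z} decomposes them in terms of Theta series when one of the two modules is finite-dimensional. Product formulas for these series are known in type $A$ \cite{M}.

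We remove the restriction on $\g$. The idea can be seen for $s\ell(2)$. Put $p=t\partial_t$ and consider the representation
$$
x^+=t\,(p+\half-a)(p+\half-a'),\qquad x^-=-t^{-1}.
$$
It is a product of three simpler objects: two one-dimensional representations of shifted Yangians, which carry $a$ and $a'$, and one Toda factor, which carries $t$. A parameter can be moved through a Toda factor by a Gamma function and an exponential. If the second site has parameters $b,b'$, we move $b$ to the left, move $a$ to the right, and obtain
\begin{equation}\label{sl2}
\RR=\exp(-e/t_1)\,\frac{\Gamma(p_1+\frac12-b)}{\Gamma(p_1+\frac12-a)}\,\exp(e/t_1),
\qquad e=t_2(p_2+\half-b').
\end{equation}
This has the same shape as the operators of \cite{D}.

For a general $\g$ a site contains many Toda factors, and their tensor product is not associative. Our main observation is that the factors can always be ordered so that every associator which occurs is either trivial or the exponential of a single Chevalley generator. No root vector of a non-simple root is needed.

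A site is labelled by a nonzero dominant element $v=\sum v_i\alpha_i^\vee$ of the coroot lattice. It has $N=\sum v_i$ variables and $w_i=\langle v,\alpha_i\rangle$ parameters at the node $i$. For $s\ell(n)$ and $v=n\varpi_1^\vee$ these numbers are $n(n-1)/2$ and $n$, as in \cite{D,DM2}. For $E_8$ the smallest site has $29$ variables. We prove two results.

\begin{itemize}
\item For every simple $\g$ and every $v$, the R-matrix is a product of $\sum w_i$ operators given by the formula \eqref{R}. They are determined by their defining equations and satisfy the Coxeter relations (Propositions \ref{P1} and \ref{P2}). Here the operators act by conjugation on differential operators.
\item For $\g$ of type $A$, $D$ or $E$ and any local field $\F$, the formula \eqref{R} defines unitary operators on $L^2((\F^\times)^{2N})$ which satisfy the same relations, including the Yang--Baxter equation (Propositions \ref{P3} and \ref{P4}).
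\end{itemize}
The second result does not follow from the first, because a formal identity does not control the analytic realization of its factors. We give a separate proof, which uses only the Fourier transform in one variable.

We use the shifted coproduct of \cite{FKPRW} and the existence of Zhang's associators \cite{Z}. The Toda factor is the one-variable case of the representations of \cite{GKLO}, and splitting off one such factor is the Hamiltonian reduction of \cite{KPW}. The operator which moves a parameter through a chain is of the same kind as the Baxter operator of the open Toda chain \cite{GLO} and its cluster version \cite{SS}.

Section 2 treats an arbitrary $\g$ algebraically. Section 3 contains the unitary theory. In Section 4 we say what remains open.

\section{The general R-matrix for a simple Lie algebra}

\subsection{Representations by differential operators}

We use the conventions of \cite{HZ}. Let $I$ be the set of Dynkin nodes, $d_i=(\alpha_i,\alpha_i)/2$ and $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. For a coweight $\mu$, the shifted Yangian $Y_\mu$ is generated by the coefficients of
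$$
x_i^\pm(u)=\sum_{n\ge0}x^\pm_{i,n}u^{-n-1},\qquad
\xi_i(u)=\sum_n\xi_{i,n}u^{-n-1}=u^{\langle\mu,\alpha_i\rangle}+\dots
$$
The $\xi_{i,n}$ commute, the $x^\pm_{i,0}$ satisfy the Serre relations, and
\begin{gather*}
[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\xi_{i,m+n},\\
[y_{i,m+1},x^\pm_{j,n}]-[y_{i,m},x^\pm_{j,n+1}]
=\pm\half(\alpha_i,\alpha_j)(y_{i,m}x^\pm_{j,n}+x^\pm_{j,n}y_{i,m}),\qquad y=\xi,\ x^\pm .
\end{gather*}
The ordinary Yangian is $Y_0$. There are coproducts $\Delta:Y_{\mu+\nu}\to Y_\mu\otimes Y_\nu$ \cite{FKPRW}. For homomorphisms $\pi,\pi'$ defined on $Y_\mu,Y_\nu$ we write $\pi*\pi'=(\pi\otimes\pi')\Delta$. We need the following known facts.

\begin{enumerate}
\item[(Y1)] For every $\nu$ there are a one-dimensional representation $\chi$ and an antidominant $\nu'$ such that $\chi*\id:Y_\nu\to Y_{\nu'}$ is injective. This is the shift homomorphism \cite[Corollary 3.16]{FKPRW}.

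\item[(Y2)] If $0\le n\le k=-\langle\mu,\alpha_i\rangle$, then
$\Delta(x^+_{i,n})=x^+_{i,n}\otimes1+\delta_{nk}\,1\otimes x^+_{i,0}$.
For antidominant shifts this is \cite[Theorem 4.8]{FKPRW}. The general case follows by applying shift homomorphisms which fix these elements.

\item[(Y3)] Let $\langle\ \rangle$ denote the part with negative powers of $u$. Modulo terms whose first factor has negative weight and whose second factor has positive weight,
\begin{gather*}
\Delta\xi_i(u)\equiv\xi_i(u)\otimes\xi_i(u),\qquad
\Delta x_i^+(u)\equiv x_i^+(u)\otimes1+\langle\xi_i(u)\otimes x_i^+(u)\rangle,\\
\Delta x_i^-(u)\equiv1\otimes x_i^-(u)+\langle x_i^-(u)\otimes\xi_i(u)\rangle .
\end{gather*}
The coproduct preserves the total weight \cite[Lemma 2.5]{HZ}.

\item[(Y4)] We have $(\pi*\pi')*\pi''=\pi*(\pi'*\pi'')$ if the shift of $\pi'$ is antidominant \cite[Proposition 4.14]{FKPRW}, or if $\pi$ is one-dimensional \cite[Introduction, (i)]{Z}.

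\item[(Y5)] For a one-dimensional $\chi$ there is a series $\Theta=1+\sum_{\beta>0}\Theta_\beta$, with $\Theta_\beta\in(Y_\mu)_{-\beta}\otimes(Y_\nu)_\beta$, which conjugates $(\id*\chi)*\id$ into $\id*(\chi*\id)$ \cite[Introduction, (iii) and (iv)]{Z}.
\end{enumerate}
We also use that $\mathrm{ad}\,x^+_{i,0}$ is locally nilpotent. For antidominant $\mu$ this is read off the relations, since $Y_\mu$ is generated by the $x^\pm_{j,0}$ and the first two non-constant coefficients of the $\xi_j(u)$ \cite[Lemma 3.11]{FKPRW}. Any $Y_\mu$ embeds in such an algebra by a shift homomorphism fixing the $x^+_{j,n}$.

Our representations are built from two kinds of factors. A {\it mass} is a pair $m=(i,a)$ with $i\in I$ and $a\in\mathbb C$. It defines the one-dimensional representation $\pi_m$ of $Y_{\varpi_i^\vee}$ with $\xi_i(u)=u-a$, $\xi_j(u)=1$ for $j\ne i$, and $x^\pm_j(u)=0$.

A node $i$ defines the {\it Toda factor} $\pi_i:Y_{-\alpha_i^\vee}\to\W$. Here $\W=\mathbb C[t^{\pm1},p]$ with $p=t\partial_t$, and $t$ has weight $\alpha_i$. With $P=d_i(p+\half)$ it is given by
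\begin{equation}\label{toda}
x^+_{i,n}=tP^n,\qquad x^-_{i,n}=-d_i^{-1}P^nt^{-1},\qquad
\xi_i(u)=\frac1{(u-P)(u-P+d_i)},
\end{equation}
and for $j\neq i$ by
$$
x_j^\pm(u)=0,\qquad \xi_j(u)=\prod_{r=1}^{-c_{ij}}\bigl(u-P-d_i(r-1+\half c_{ij})\bigr).
$$

A {\it word} is a finite sequence $\omega=(c_1,\dots,c_s)$ of nodes and masses. Put
$$
\pi_\omega=\pi_{c_1}*(\pi_{c_2}*(\cdots*\pi_{c_s})),\qquad e_i^\omega=\pi_\omega(x^+_{i,0}).
$$
The empty word gives the counit. The values of $\pi_\omega$ are differential operators, with one variable for each node of $\omega$. Let $\K_\omega$ be the skew field of fractions of the algebra of such operators. If $\mu$ is the shift of $\pi_\omega$, put $n_i(\omega)=-\langle\mu,\alpha_i\rangle$. Thus a node $j$ contributes $c_{ji}$ to $n_i$, and a mass at $i$ contributes $-1$. By (Y2), $e_i^\omega=t_1$ if $\omega$ begins with $i$. By weights, $e_i^\omega=0$ if the node $i$ does not occur in $\omega$.

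\subsection{Yang--Baxter equation and the defining relation}

Call a word {\it admissible} if every suffix $\omega'$ which begins with a node $i$ satisfies $n_i(\omega')\ge1$.

Every $v=\sum v_i\alpha_i^\vee$ with $v_i\in\mathbb Z_{\ge0}$ has an admissible word $\bi=(i_1,\dots,i_N)$ in which $i$ occurs $v_i$ times. Indeed, if $v\ne0$, then $\sum v_i(v,\alpha_i^\vee)=(v,v)>0$. Hence $v_i>0$ and $\langle v,\alpha_i\rangle\ge1$ for some $i$. Take $i_1=i$ and continue with $v-\alpha_i^\vee$.

From now on $v$ is nonzero and dominant, and $\bi$ is fixed. Write $\bi_k=(i_k,\dots,i_N)$. Let $\ba$ be a list of masses, $w_i=\langle v,\alpha_i\rangle$ of them at the node $i$. The word $(\ba,\bi)$ is admissible and has shift zero. It therefore defines a representation
$$
\pi_\ba=\pi_{(\ba,\bi)}:\ Y(\g)\longrightarrow\W^{\otimes N},
$$
which we call a {\it site}. Consider two sites $\ba$ and $\bb$. Choose a mass $(i,a)$ in $\ba$ and a mass $(i,b)$ in $\bb$, and let $\ba',\bb'$ be the result of exchanging them. The defining equations for the $\RR$-operator and for the R-matrix are
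\begin{align}
\RR\,(\pi_\ba*\pi_\bb)(y)\,\RR^{-1}&=(\pi_{\ba'}*\pi_{\bb'})(y),\label{defR}\\
\Rc(\ba,\bb)\,(\pi_\ba*\pi_\bb)(y)\,\Rc(\ba,\bb)^{-1}&=(\pi_\bb*\pi_\ba)(y),\label{defRR}
\end{align}
for all $y\in Y(\g)$. The Yang--Baxter equation reads
\begin{equation}\label{YB}
\Rc_{12}(\bb,\bc)\,\Rc_{23}(\ba,\bc)\,\Rc_{12}(\ba,\bb)
=\Rc_{23}(\ba,\bb)\,\Rc_{12}(\ba,\bc)\,\Rc_{23}(\bb,\bc).
\end{equation}
The spectral parameter of a site is a common shift of its masses. Up to a shift of the operators $p_k$, such a shift is the usual spectral automorphism of the Yangian, which is compatible with $\Delta$ \cite{Z2}.

In this section an operator is identified with the automorphism of the skew field which it induces by conjugation. Two kinds occur, both attached to a variable $t$ of a node $i$. The first is
\begin{equation}\label{G}
G_a=d_i^{\,p}\,\Gamma\bigl(p+\half-a/d_i\bigr):\qquad p\mapsto p,\quad t\mapsto t(P-a).
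\end{equation}
The second is $\exp(\pm e_i^\eta/d_it)$, where the word $\eta$ does not involve $t$. It acts on $\W\otimes\pi_\eta(Y)$ by the exponential of a locally nilpotent derivation; here and below $Y$ is the appropriate shifted Yangian. That algebra is a domain of finite Gelfand--Kirillov dimension, hence an Ore domain. By Lemma \ref{L2} its skew field of fractions is $\K_{(i,\eta)}$, so the action extends to $\K_{(i,\eta)}$.

\subsection{The general R-matrix}

Let $t_1,\dots,t_N$ be the variables of the first site, and let $\eta$ be a word in other variables. Define
\begin{align}
\S(\eta)&=S_N\cdots S_1,&
S_k&=\begin{cases}\exp\bigl(-e^\eta_{i_k}/d_{i_k}t_k\bigr)& \text{if } n_{i_k}(\bi_k)=1,\\ 1&\text{otherwise,}\end{cases}\label{S}\\
T_\eta(c)&=T_1\cdots T_N,&
T_k&=\begin{cases}G_c^{(k)}\exp\bigl(e_i^{(\bi_{k+1},\eta)}/d_it_k\bigr)&\text{if } i_k=i,\\ 1&\text{otherwise.}\end{cases}\label{T}
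\end{align}
Here $G^{(k)}_c$ acts on $t_k$. We write $(c,\eta)$ for the word $\eta$ preceded by the mass $(i,c)$.

\begin{prop}\label{P1}
Let $\g$ be any simple Lie algebra, and let $\eta$ be the word $(\bb,\bi)$ of the second site with the mass $(i,b)$ deleted. The equation \eqref{defR} has exactly one solution among the automorphisms of the skew field of the two sites. It is
\begin{equation}\label{R}
\RR=\S(a,\eta)^{-1}\;T_\eta(a)^{-1}\,T_\eta(b)\;\S(b,\eta).
\end{equation}
\end{prop}

\begin{prop}\label{P2}
On a chain of any number of sites, a product of $\RR$-operators acting on neighbouring sites depends only on the initial and final distributions of the masses among the sites. The equation \eqref{defRR} has exactly one solution. It is the product of the $\sum w_i$ operators \eqref{R} which exchange the masses of $\ba$ with those of $\bb$, taken in any order. It satisfies \eqref{YB} and $\Rc(\bb,\ba)\Rc(\ba,\bb)=1$.
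\end{prop}

The first statement of Proposition \ref{P2} contains the Coxeter relations of the group $\prod_iS_{Lw_i}$, where $L$ is the number of sites. For $s\ell(2)$ and $v=\alpha^\vee$ we have $\S=1$, and \eqref{R} is \eqref{sl2}. Both propositions follow from three lemmas.

\begin{lem}\label{L1}
Let $\pi$ and $\pi'$ be homomorphisms of shifted Yangians, let $\nu$ be the shift of $\pi$, and put $k=2-\langle\nu,\alpha_i\rangle$. If $k\ge2$, then $(\pi_i*\pi)*\pi'=\pi_i*(\pi*\pi')$. If $k=1$, then the first homomorphism is conjugated into the second by $\exp\bigl(-\pi'(x^+_{i,0})/d_it\bigr)$.
\end{lem}

\begin{lem}\label{L2}
{\rm(i)} The image of $\pi_\omega$ generates the skew field $\K_\omega$.

{\rm(ii)} Exchanging two adjacent masses does not change $\pi_\omega$. The same holds for an adjacent node $i$ and mass $(j,a)$ with $j\ne i$. For $m=(i,a)$, the operator $G_a\exp(e_i^\eta/d_it)$ conjugates $\pi_{(i,m,\eta)}$ into $\pi_{(m,i,\eta)}$.
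\end{lem}

\begin{lem}\label{L3}
For any word $\eta$, the operator $\S(\eta)$ conjugates $\pi_\ba*\pi_\eta$ into $\pi_{(\ba,\bi,\eta)}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L1}.} It is enough to treat identity maps $\pi$ and $\pi'$. By (Y1) we may then replace $\pi$ by the injective map $\chi*\id$, where $\id$ has antidominant shift.

Write $\sim$ for conjugacy by a series $1+\sum_{n\ge1}t^{-n}\theta_n$, with $\theta_n$ polynomial in $p$ and with coefficients in the other tensor factors. All weights of $\W$ are multiples of $\alpha_i$, so $\pi_i$ turns the series of (Y5) into such a series. By (Y4) and (Y5),
\begin{align*}
(\pi_i*(\chi*\id))*\pi'&\sim((\pi_i*\chi)*\id)*\pi'=(\pi_i*\chi)*(\id*\pi')\\
&\sim\pi_i*(\chi*(\id*\pi'))=\pi_i*((\chi*\id)*\pi').
\end{align*}
Thus a series $\theta$ of this form conjugates the first homomorphism into the second.

Two generators determine $\theta$. By (Y2) both homomorphisms send $x^+_{i,0}$ to $t$. So $\theta$ commutes with $t$, and the $\theta_n$ do not depend on $p$. Put $e=\pi'(x^+_{i,0})$. Again by (Y2), the first homomorphism sends $x^+_{i,1}$ to $tP+\delta_{k1}e$, and the second sends it to $tP$. The equation $\theta\,(tP+\delta_{k1}e)=tP\,\theta$ gives
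$$
-d_i\,n\,\theta_n=\delta_{k1}\theta_{n-1}e .
$$
Hence $\theta=\exp(-\delta_{k1}e/d_it)$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{L2}.} We prove both parts by induction on the length of the word.

(ii) If one of the two factors is one-dimensional, the formulas (Y3) are exact. They show that $\pi_m*\pi_{m'}=\pi_{m'}*\pi_m$. They also show that $\pi_i*\pi_m=\pi_m*\pi_i$ when $m$ is at another node. For $m=(i,a)$, the product $\pi_i*\pi_m$ is obtained from \eqref{toda} by multiplying $\xi_i(u)$ by $u-a$ and replacing $t^{-1}$ by $(P-a)t^{-1}$ in $x^-_{i,n}$. The product $\pi_m*\pi_i$ has the same $\xi_j(u)$, but instead has $t$ replaced by $t(P-a)$ in $x^+_{i,n}$. So $G_a$ conjugates $\pi_i*\pi_m$ into $\pi_m*\pi_i$.

It remains to move the brackets. On one side we use (Y4). On the other we use Lemma \ref{L1}, with $k=1$ if $m$ is at $i$ and $k=2$ otherwise. The exponential is an automorphism by part (i) for the shorter word $\eta$.

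(i) This is a form of the localization theorem of \cite{KPW}. There is nothing to prove if $\omega$ has no nodes. Otherwise, by (ii), we may assume that $\omega=(i,\eta)$. The skew field generated by the image contains $t$ and $tP$, hence $\W$. The algebra $\W$ is central simple. Therefore, with any element $\sum t^rp^s\otimes z_{rs}$, this skew field contains all the $z_{rs}$.

By (Y3), the terms of degree zero in $t$ in the images of $\xi_j(u)$, $x_j^-(u)$ and $x_j^+(u)$ are
$$
\pi_i(\xi_j(u))\otimes\pi_\eta(\xi_j(u)),\qquad 1\otimes\pi_\eta(x_j^-(u)),\qquad
\langle\pi_i(\xi_j(u))\otimes\pi_\eta(x_j^+(u))\rangle .
$$
The first two give $\pi_\eta(\xi_j(u))$ and $\pi_\eta(x^-_j(u))$. For $j\ne i$, the coefficient of $p^{-c_{ij}}$ in the third is a nonzero multiple of $\pi_\eta(x_j^+(u))$. For $j=i$, the third determines the $\pi_\eta(x^+_{i,n})$ one after another, because $\pi_i(\xi_i(u))=u^{-2}+\dots$. So the skew field contains $\pi_\eta(Y)$, and by induction it is $\K_\omega$. \hfill$\square$

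\medskip
\noindent{\bf Proof of Lemma \ref{L3}.} Remove the entries of $(\ba,\bi)$ from the bracket one at a time, from left to right. For the masses use (Y4). For the node $i_k$ use Lemma \ref{L1} with $\pi=\pi_{\bi_{k+1}}$ and $\pi'=\pi_\eta$. The integer in that lemma is $n_{i_k}(\bi_k)$, which is at least $1$ by admissibility. The resulting operator is $S_k$. \hfill$\square$

\medskip
\noindent{\bf Proof of Propositions \ref{P1} and \ref{P2}.} Let $\ba^\circ$ be $\ba$ without $(i,a)$. By Lemmas \ref{L2} and \ref{L3} we have the chain of conjugations
\begin{align}
\pi_\ba*\pi_\bb\ &\xrightarrow{\ \S(b,\eta)\ }\ \pi_{(\ba^\circ,a,\bi,b,\eta)}
\ \xrightarrow{\ T_\eta(b)\ }\ \pi_{(\ba^\circ,a,b,\bi,\eta)}=\pi_{(\ba^\circ,b,a,\bi,\eta)}\notag\\
&\xrightarrow{\ T_\eta(a)^{-1}\ }\ \pi_{(\ba^\circ,b,\bi,a,\eta)}
\ \xrightarrow{\ \S(a,\eta)^{-1}\ }\ \pi_{\ba'}*\pi_{\bb'}.\label{chain}
\end{align}
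So \eqref{R} solves \eqref{defR}.

By repeated use of Lemma \ref{L3}, a product of any number of sites is conjugate to the representation of a single word. By Lemma \ref{L2}(i) its image generates the whole skew field. Two automorphisms which agree on this image are therefore equal, which gives both uniqueness statements.

The coproduct of $Y(\g)$ is coassociative. So an $\RR$-operator acting on two neighbouring sites intertwines the representations of the whole chain. Two products of such operators with the same initial and final masses agree on the image of $Y(\g)$, and hence coincide. The relation \eqref{YB} and the inversion relation are special cases. \hfill$\square$

\section{The unitary R-matrix in types $A$, $D$, $E$}

In this section $\g$ is simply laced, so $d_i=1$. The field $\F$ is any local field. We fix a nontrivial additive character $\psi$ and the self-dual measure $dt$, and put $d^\times t=dt/|t|$. The parameters are now unitary characters of $\F^\times$, written additively as $t\mapsto t^a$.

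\subsection{Representation spaces}

A {\it colour} is a node or a mass $(i,a)$. Masses are distinguished even when their values coincide. We attach each mass to its node by an edge, so that the colours form a tree, and write $i\sim j$ for adjacent colours.

For a node $i$ let $X_i=L^2(\F^\times,d^\times t_i)$, and let $\lambda^{p_i}$ be the dilation $f(t_i)\mapsto f(\lambda t_i)$. For a mass $j$ with value $a$ let $X_j=\mathbb C$ and $p_j=a$. Functions of the $p_i$ are defined by the Mellin transform.

An {\it observable} $e$ is a projection-valued measure on $\F$, or equivalently a continuous unitary representation $c\mapsto\psi(ce)$ of $\F$. Commuting observables can be added and multiplied. The observables $e_j$ below vanish when $j$ is a mass, and terms containing them are then omitted.

Let $\gamma(q)=\int\psi(\lambda)|\lambda|^{1/2}\lambda^q\,d^\times\lambda$ be the gamma factor of Tate \cite{T}. For unitary $q$ it has modulus one, and $\gamma(q)\gamma(-q)=(-1)^q$. For $i\sim j$ define a unitary operator on $X_i\otimes X_j$ by
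$$
G_{ij}=(-1)^{p_i}\gamma(p_i-p_j).
$$
Then $G_{ji}=G_{ij}^{-1}$. If $i$ is a node, then
$$
G_{ij}f(t_i)=\int\psi(-s/t_i)\,|s/t_i|^{1/2}(-s/t_i)^{-p_j}f(s)\,d^\times s .
$$
Up to unitary multipliers this is the Fourier transform from the variable $s$ to the variable $1/t_i$. It exchanges multiplication by characters with translations:
\begin{equation}\label{four}
G_{ij}\,\psi(ct_i)\,G_{ij}^{-1}=E^+_{ij}(c),\qquad G_{ij}^{-1}\,\psi(c/t_i)\,G_{ij}=E^-_{ij}(c),
\end{equation}
where
\begin{align*}
E^+_{ij}(c)f(t_i)&=|1-ct_i|^{-1/2}(1-ct_i)^{p_j}\,f\Bigl(\frac{t_i}{1-ct_i}\Bigr),\\
E^-_{ij}(c)f(t_i)&=|1+c/t_i|^{-1/2}(1+c/t_i)^{-p_j}\,f(t_i+c).
\end{align*}
If $j$ is also a node, then $E^\pm_{ij}(c)$ commute with $t_it_j$, and $G_{ij}$ anticommutes with $t_it_j$.

Let $A$ be a finite multiset of colours in which each mass occurs at most once. For a node $i$ of multiplicity $v_i$ put
$$
n_i(A)=2v_i-\#\{\text{elements of $A$ adjacent to }i\}.
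$$
This agrees with the definition for words. The following lemma attaches to $A$ a single Hilbert space, of which the orderings of $A$ are coordinate systems. Tensor factors are identified by their labels, and identity operators are omitted.

\begin{lem}\label{L4}
There are Hilbert spaces $H_A$, with $H_\emptyset=\mathbb C$, and unitary maps $\ell_i:X_i\otimes H_{A-i}\to H_A$ for $i\in A$, with the following property. Put $e_i^A=\ell_it_i\ell_i^{-1}$ if $i$ is a node in $A$, and $e^A_i=0$ for all other colours. Then for distinct $i,j\in A$ and $D=A-i-j$,
\begin{equation}\label{g}
\ell_i\ell_j=\ell_j\ell_i\,g^D_{ij},\qquad
g^D_{ij}=\begin{cases}\psi(-e_j^D/t_j)\;G_{ij}\;\psi(e_i^D/t_i)&\text{if } i\sim j,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

An ordering $\omega=(c_1,\dots,c_s)$ of $A$ gives a unitary map $\ell_\omega=\ell_{c_1}\cdots\ell_{c_s}$ from $L^2((\F^\times)^M)$ onto $H_A$, where $M$ is the number of nodes in $\omega$. We write $e_i^\omega$ for $e_i^A$ in these coordinates.

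\medskip
\noindent{\bf Proof.} We use induction on the size of $A$. First we record three consequences of \eqref{g}, which we may use for smaller multisets.

\smallskip
(a) {\it If $j,k$ are distinct and not adjacent, then $e_k^{D+j}\ell_j=\ell_je_k^D$, and $e_j^D$ commutes with $e_k^D$.} This follows from $\ell_j\ell_k=\ell_k\ell_j$.

\smallskip
(b) {\it If $i$ is a node and $j\sim i$, then in the coordinates $\ell_j\ell_i$ on $H_{D+i+j}$,}
\begin{equation}\label{eij}
\psi(ce_i)=\psi(-e^D_j/t_j)\;E^+_{ij}(c)\;\psi(e^D_j/t_j).
\end{equation}
Indeed, the left side is $g_{ij}^D\psi(ct_i)(g^D_{ij})^{-1}$, and we apply \eqref{four}.

\smallskip
(c) {\it If $i$ is a node and $j\sim i$, then in the coordinates $\ell_i$ on $H_{D+i}$,}
\begin{equation}\label{heis}
\psi(ce_j)\;t_i\;\psi(-ce_j)=t_i\,(1-ce_j^D).
\end{equation}
This is trivial unless $j$ is a node in $D$. In that case apply \eqref{eij} with $i$ and $j$ exchanged. The operator $E^+_{ji}(c)$ replaces $t_i$ by $t_i(1-ct_j)$, and $t_j=e_j^D$.

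\smallskip
Now we construct $H_A$. The relation \eqref{g} prescribes a unitary map
$$
h_{ij}=\ell_i\,g_{ij}^{A-i-j}\,\ell_j^{-1}:\ X_i\otimes H_{A-i}\longrightarrow X_j\otimes H_{A-j}.
$$
We have $h_{ji}=h_{ij}^{-1}$. If also $h_{jk}h_{ij}=h_{ik}$ for any three distinct colours of $A$, we can define $H_A$ by identifying all the spaces $X_i\otimes H_{A-i}$.

In a tree, two of any three colours are not adjacent. Call them $j$ and $k$, and put $D=A-i-j-k$. The required identity becomes
\begin{equation}\label{hex}
g_{ik}^D\;g_{ij}^{D+k}=g_{ij}^D\;g_{ik}^{D+j}.
\end{equation}
If $i$ is not adjacent to one of $j,k$, this follows from (a). So assume $j\sim i\sim k$; then $i$ is a node. Put $N_j=\psi(-e_j^D/t_j)$ and $N_k=\psi(-e_k^D/t_k)$. These commute by (a). The left side of \eqref{hex} is
$$
L=N_k\,G_{ik}\;\psi(e_i^D/t_i)\,N_j\,G_{ij}\;\psi(e_i^{D+k}/t_i).
$$
We must show that $L$ is symmetric in $j$ and $k$. If $i\notin D$, then $L=N_kN_jG_{ik}G_{ij}$, which is symmetric.

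Otherwise write $H_D=X_{i'}\otimes H_{D'}$. Here $D'=D-i$, and $i'$ is a second copy of $i$ with variable $t'=e_i^D$. Put $M_j=\psi(e_j^{D'}/t_j)$, and define $M_k$ in the same way. Using \eqref{heis} and then \eqref{four},
\begin{align*}
\psi(t'/t_i)\,N_j\,G_{ij}
&=N_j\,\psi(t'/t_i)\,\psi\bigl(-t'e_j^{D'}/t_it_j\bigr)\,G_{ij}\\
&=N_j\,G_{ij}\,E^-_{ij}(t')\,\psi\bigl(t'e_j^{D'}/t_it_j\bigr)
=N_j\,G_{ij}\;M_j^{-1}E^-_{ij}(t')\,M_j .
\end{align*}
The last step holds because $E^-_{ij}(t')$ replaces $1/t_j$ by $(1+t'/t_i)/t_j$. By \eqref{eij},
$$
\psi(e_i^{D+k}/t_i)=M_k^{-1}E^+_{i'k}(1/t_i)\,M_k .
$$
The operator $M_j$ commutes with $M_k$ and $E^+_{i'k}(1/t_i)$, and $M_k$ commutes with $E^-_{ij}(t')$. Therefore
$$
L=N_kN_j\,G_{ik}G_{ij}\,(M_jM_k)^{-1}\;E^-_{ij}(t')\,E^+_{i'k}(1/t_i)\;M_jM_k .
$$
Finally, with $\tau=t'/t_i$, direct substitution gives
$$
E^-_{ij}(t')\,E^+_{i'k}(1/t_i)\,f(t_i,t')=(1+\tau)^{-p_j-p_k}\,f\bigl((1+\tau)t_i,\,(1+\tau)t'\bigr).
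$$
This is symmetric in $j$ and $k$, so \eqref{hex} holds. \hfill$\square$

\subsection{Yang--Baxter equation and the product of spaces}

The role of the coproduct is now played by unitary maps $H_A\otimes H_C\to H_{A+C}$, where $A$ and $C$ have no mass in common. Call $i\in A$ {\it removable} if it is a mass, or a node with $n_i(A)\ge1$. Every nonempty $A$ has a removable colour: either it contains a mass, or the argument of Section 2.2 applies. For a removable $i$ put
$$
\Phi_i=\begin{cases}\psi(-e_i^C/t_i)&\text{if $i$ is a node and }n_i(A)=1,\\ 1&\text{otherwise.}\end{cases}
$$

\begin{lem}\label{L5}
There are unique unitary maps $U_{A,C}:H_A\otimes H_C\to H_{A+C}$ such that $U_{\emptyset,C}=1$ and, for every removable $i\in A$,
\begin{equation}\label{U}
U_{A,C}\;\ell_i=\ell_i\;U_{A-i,C}\;\Phi_i .
\end{equation}
For every node $i$ with $n_i(A)\ge0$ they satisfy
\begin{equation}\label{prim}
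U_{A,C}^{-1}\;e_i^{A+C}\;U_{A,C}=e_i^A+\delta_{n_i(A),0}\;e_i^C .
\end{equation}
\end{lem}

\begin{lem}\label{L6}
If $n_i(B)\ge0$ for all nodes $i$, then for all $A$ and $C$
\begin{equation}\label{ass}
U_{A+B,C}\;U_{A,B}=U_{A,B+C}\;U_{B,C}.
\end{equation}
\end{lem}

The Yang--Baxter equation follows at once. Let $A,B,C$ have $n_i\ge0$ for all nodes, and put
$$
\Rc(A,B)=U_{B,A}^{-1}U_{A,B}:\ H_A\otimes H_B\to H_B\otimes H_A .
$$
Let $U_{A,B,C}$ be the common value of the two sides of \eqref{ass}. Then
$$
\Rc_{12}(A,B)=U_{B,A,C}^{-1}U_{A,B,C},\qquad \Rc_{23}(B,C)=U_{A,C,B}^{-1}U_{A,B,C}.
$$
So both sides of \eqref{YB} are equal to $U_{C,B,A}^{-1}U_{A,B,C}$. The three sites may have different numbers of variables.

\medskip
\noindent{\bf Proof of Lemma \ref{L5}.} We prove both statements by induction on the size of $A$. They are trivial for $A=\emptyset$.

{\it Independence of the removable colour.} Let $i\ne j$ be removable, and put $D=A-i-j$. Suppose first that they are not adjacent. Removing them in either order gives $\ell_i\ell_jU_{D,C}\Phi_i\Phi_j$, because $\ell_i\ell_j=\ell_j\ell_i$ and $\Phi_i,\Phi_j$ commute by (a).

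Suppose that $i\sim j$. If $j$ is a node, then $n_j(A-i)=n_j(A)+1\ge2$, and similarly with $i,j$ exchanged. So the second removal contributes no factor, and the two prescriptions are
$$
U_{A,C}\,\ell_i\ell_j=\ell_i\ell_j\,U_{D,C}\,\Phi_i,\qquad
U_{A,C}\,\ell_j\ell_i=\ell_j\ell_i\,U_{D,C}\,\Phi_j .
$$
By \eqref{g} they agree if
\begin{equation}\label{cons}
U_{D,C}^{-1}\;g_{ij}^{D+C}\;U_{D,C}=\Phi_j\;g_{ij}^D\;\Phi_i^{-1}.
\end{equation}
If $i$ is a node, then $n_i(D)=n_i(A)-1\ge0$. So \eqref{prim} for $D$ gives
\begin{equation}\label{pull}
U_{D,C}^{-1}\;\psi(e_i^{D+C}/t_i)\;U_{D,C}=\psi(e_i^D/t_i)\,\Phi_i^{-1}.
\end{equation}
For a mass both sides are $1$. The same holds for $j$, and \eqref{cons} follows.

{\it Proof of \eqref{prim}.} If $n_i(A)\ge1$, use \eqref{U} for the colour $i$; the operator $\Phi_i$ commutes with $t_i$. Let $n_i(A)=0$ and choose a removable $j$, necessarily different from $i$. If $j$ is not adjacent to $i$, the statement follows from (a) and the statement for $A-j$.

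Let $j\sim i$. Then $n_i(A-j)=1$, so $i$ is removable in $A-j$. With $D=A-i-j$,
$$
U_{A,C}\,\ell_j\ell_i=\ell_j\ell_i\;U_{D,C}\;\psi(-e_i^C/t_i)\,\Phi_j .
$$
Apply \eqref{eij} to $A+C$, and use \eqref{pull} for the colour $j$. In the coordinates $\ell_j\ell_i$ on $H_A$ we get
$$
U_{A,C}^{-1}\,\psi(ce_i^{A+C})\,U_{A,C}=M^{-1}Z^{-1}E^+_{ij}(c)\,Z\,M,
$$
where
$$
M=\psi(e_j^D/t_j),\qquad Z=\Phi_j^{-1}\,\psi(-e_i^C/t_i)\,\Phi_j .
$$
By \eqref{heis} on $H_C$,
$$
Z=\psi\bigl(-e_i^C/t_i+h/t_it_j\bigr).
$$
Here $h=e_i^C\,e_j^{C-i}$ if $\Phi_j\ne1$ and $i\in C$, and $h=0$ otherwise. In either case $h$ is an observable on $H_C$ commuting with $e_i^C$.

The operator $E^+_{ij}(c)$ preserves $t_it_j$ and replaces $1/t_i$ by $1/t_i-c$. Hence
$$
Z^{-1}E^+_{ij}(c)Z=\psi(ce_i^C)\,E^+_{ij}(c).
$$
By \eqref{eij}, $M^{-1}E^+_{ij}(c)M=\psi(ce_i^A)$. This proves \eqref{prim}. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{L6}.} We use induction on the size of $A$; the case $A=\emptyset$ is trivial. Let $i$ be removable in $A$. It is also removable in $A+B$, because $n_i(B)\ge0$ for nodes.

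Put $\delta=1$ if $i$ is a node with $n_i(A)=1$, and $\delta=0$ otherwise. Put $\delta'=1$ if $i$ is a node with $n_i(B)=0$, and $\delta'=0$ otherwise. Applying \eqref{U} twice,
$$
U_{A+B,C}\,U_{A,B}\;\ell_i=\ell_i\;U_{A-i+B,C}\,U_{A-i,B}\;\psi\bigl(-\delta(e_i^B+\delta'e_i^C)/t_i\bigr).
$$
Applying \eqref{U} once and then \eqref{prim} for $B$,
\begin{align*}
U_{A,B+C}\,U_{B,C}\;\ell_i&=\ell_i\;U_{A-i,B+C}\;\psi(-\delta e_i^{B+C}/t_i)\;U_{B,C}\\
&=\ell_i\;U_{A-i,B+C}\,U_{B,C}\;\psi\bigl(-\delta(e_i^B+\delta'e_i^C)/t_i\bigr).
\end{align*}
The two expressions are equal by the induction hypothesis. \hfill$\square$

\subsection{The general R-matrix}

Fix $v$ and $\bi$ as in Section 2.2. The multiset $A$ of the word $(\ba,\bi)$ has $n_i(A)=0$ for all $i$. The map $\ell_{(\ba,\bi)}$ identifies $H_A$ with $\mathcal H=L^2((\F^\times)^N)$, independently of the order of the masses. We now read the formulas \eqref{S}, \eqref{T} and \eqref{R} with
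\begin{equation}\label{dict}
\exp(\pm e/t)\ \longrightarrow\ \psi(\pm e/t),\qquad G_c\ \longrightarrow\ (-1)^p\gamma(p-c).
\end{equation}

\begin{prop}\label{P3}
Let $\g$ be of type $A$, $D$ or $E$, let $\F$ be a local field, and let the masses be arbitrary unitary characters.

{\rm(i)} The formula \eqref{R} defines a unitary operator $\RR$ on $\mathcal H\otimes\mathcal H$. It is a finite product of operators $G_{jk}$ and of multiplications by functions $\psi(\pm t'/t)$. For every node $j$ it intertwines the observables $e_j\otimes1+1\otimes e_j$ before and after the exchange.

{\rm(ii)} On a chain of any number of sites, a product of $\RR$-operators acting on neighbouring sites depends only on the initial and final distributions of the masses.

{\rm(iii)} The product $\Rc(\ba,\bb)$ of the $\sum w_i$ operators which exchange $\ba$ and $\bb$ does not depend on their order. It satisfies the Yang--Baxter equation \eqref{YB} and $\Rc(\bb,\ba)\Rc(\ba,\bb)=1$.
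\end{prop}

\begin{prop}\label{P4}
Let $\F=\mathbb R$ or $\mathbb C$. After a rescaling of the variables by constants, each elementary factor in Proposition \ref{P3}{\rm(i)} transforms the operators $t_k,p_k$ by an automorphism of the skew field. The product of these automorphisms is the solution of \eqref{defR}. For $\F=\mathbb C$ this holds both for the holomorphic and for the antiholomorphic operators.
\end{prop}

\noindent{\bf Proof of Proposition \ref{P3}.} Let $A,B$ be the multisets of the two sites, and let $A',B'$ be the multisets after the exchange. The word $(\ba,\bi)$ is admissible. So \eqref{U} shows that $U_{A,B}$ is the operator $\S(b,\eta)$, when $H_{A+B}$ is given the coordinates of the word $(\ba,\bi,b,\eta)$. By \eqref{g}, the operator $T_\eta(c)$ is the change of coordinates which moves the mass $(i,c)$ to the left through $\bi$. Following the words in \eqref{chain}, we obtain
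\begin{equation}\label{RU}
\RR=U_{A',B'}^{-1}\;U_{A,B}.
\end{equation}
The intertwining property in (i) now follows from \eqref{prim}.

In coordinates which begin with the node $j$, a nontrivial factor $\psi(e_j^D/t)$ is multiplication by $\psi(t'/t)$. The passage to such coordinates is a finite product of operators \eqref{g} whose observables belong to smaller multisets. By induction we get the product decomposition in (i).

For a chain $A_1,\dots,A_L$, Lemma \ref{L6} shows that the iterated map
$$
U_{A_1,\dots,A_L}:\ H_{A_1}\otimes\dots\otimes H_{A_L}\to H_{A_1+\dots+A_L}
$$
does not depend on the brackets. Choose the brackets so that two given neighbours are joined first. By \eqref{RU}, the $\RR$-operator acting on them is $U_{A'_1,\dots,A'_L}^{-1}U_{A_1,\dots,A_L}$. A product of such operators telescopes. This proves (ii), and (iii) is a special case. \hfill$\square$

\medskip
The solution has the usual dependence on spectral parameters. Adding a character $z$ to all masses conjugates each $e_j^\omega$ by the function $\prod t_k^z$, as one sees from \eqref{g} by induction. It conjugates each $G_c$ in the same way, up to the sign $(-1)^z$, and these signs cancel in \eqref{R}. So, after conjugating each site by such a function, $\Rc(\ba+u,\bb+u')$ depends on $u$ and $u'$ only through $u-u'$.

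\medskip
\noindent{\bf Proof of Proposition \ref{P4}.} Take $\F=\mathbb R$ and $\psi(x)=\exp(\kappa x)$. For $\F=\mathbb C$ take $\psi(x)=\exp(\kappa x+\kappa\bar x)$ and argue separately with the holomorphic and the antiholomorphic operators.

The operator $G_{ij}$ commutes with $p_i$ and $p_j$. Differentiating \eqref{four} gives, on test functions,
$$
\kappa\,G_{ij}\,t_i=t_i\,(p_i-p_j+\half)\,G_{ij}.
$$
In the coordinates of any word, replace the variable $t$ of a node $i$ by $\kappa^{-n_i(\omega')}t$, where $\omega'$ is the suffix which begins at that node. This multiplies $e_i^D$ by $\kappa^{-n_i(D)}$. In every factor $\psi(\pm e/t)$ of \eqref{g} and \eqref{S}, the ratio $e/t$ is multiplied by $\kappa$, so the factor becomes $\exp(\pm e/t)$. The operator $G_{ij}$ now acts by
\begin{equation}\label{Galg}
t_i\mapsto t_i(p_i-p_j+\half),\qquad t_it_j\mapsto-t_it_j ,
\end{equation}
where the second rule applies when $j$ is a node. For a mass this is \eqref{G}.

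It remains to identify the operators $e_i^\omega$ of this section with those of Section 2. Both equal $t_1$ if $\omega$ begins with $i$, and both vanish if $i$ does not occur. By induction on the length, it suffices to show that $g_{ij}$ conjugates $\pi_{(i,j,\eta)}$ into $\pi_{(j,i,\eta)}$. If one of the two colours is a mass, this is Lemma \ref{L2}(ii).

For two distinct nodes the formulas (Y3) for $\pi_i*\pi_j$ are exact, by weights. If the nodes are not adjacent, they give $\pi_i*\pi_j=\pi_j*\pi_i$, and Lemma \ref{L1} applies with $k=2$. If $i\sim j$, put $P_i=p_i+\half$ and $P_j=p_j+\half$. Then $\pi_i*\pi_j$ is given by
\begin{align*}
x^+_{i,n}&=t_iP_i^n,& x^-_{i,n}&=-P_i^n(P_i-p_j)\,t_i^{-1},\\
x^+_{j,n}&=t_jP_j^n(P_j-p_i),& x^-_{j,n}&=-P_j^n\,t_j^{-1},
\end{align*}
and the $\xi$'s are symmetric in the two factors. The automorphism \eqref{Galg} sends $t_i$ to $t_i(P_i-p_j)$ and $t_j$ to $t_j(P_j-p_i)^{-1}$. Hence it carries $\pi_i*\pi_j$ into $\pi_j*\pi_i$. Lemma \ref{L1} with $k=1$, applied on both sides, supplies the two exponentials in \eqref{g}. \hfill$\square$

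\section{Conclusions}

The factorization found in \cite{D} for $s\ell(2)$ and $s\ell(3)$ holds for every simple Lie algebra, once the flag variety is replaced by an admissible product of Toda factors. In all types the R-matrix is a product of the operators
$$
\RR=\S(a,\eta)^{-1}\,T_\eta(a)^{-1}\,T_\eta(b)\,\S(b,\eta).
$$
Only the generators $x^+_{j,0}$ and Gamma functions of one variable enter this formula, and the multiplicities in the tensor product play no part. In types $A$, $D$ and $E$ it gives unitary solutions of the Yang--Baxter equation over $\mathbb R$, $\mathbb C$ and all non-archimedean local fields, one family for each nonzero dominant element of the coroot lattice.

Two limitations should be stated. First, in types $B$, $C$, $F$ and $G$ we have proved only the algebraic result. A unitary version needs an analogue of \eqref{g} for a multiple edge. Second, Proposition \ref{P4} identifies the unitary operator with the Yangian R-matrix through the action of its factors on differential operators. We have not constructed a common invariant domain for the unbounded generators of $Y(\g)$, nor an action of the whole group $G(\F)$ on $\mathcal H$. Neither is used in the proof of Proposition \ref{P3}.

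\begin{thebibliography}{99}

\bibitem{Dr} V.G.~Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, Soviet Math. Dokl. 32 (1985) 254.

\bibitem{D} S.E.~Derkachov, Factorization of the R-matrix. I, arXiv:math/0503396.

\bibitem{DM1} S.E.~Derkachov, A.N.~Manashov, R-matrix and Baxter Q-operators for the noncompact $SL(N,\mathbb C)$ invariant spin chain, SIGMA 2 (2006) 084.

\bibitem{DM2} S.E.~Derkachov, A.N.~Manashov, Factorization of R-matrix and Baxter Q-operators for generic $sl(N)$ spin chains, arXiv:0809.2050.

\bibitem{DKK} S.~Derkachov, D.~Karakhanyan, R.~Kirschner, Yang--Baxter R operators and parameter permutations, arXiv:hep-th/0703076.

\bibitem{GK} I.~Gahramanov, F.~Karakus, Yang--Baxter operator over the $p$-adic numbers, arXiv:2611.41451.

\bibitem{CDI} D.~Chicherin, S.~Derkachov, A.P.~Isaev, Conformal algebra: R-matrix and star-triangle relation, arXiv:1206.4150.

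\bibitem{GTLW} S.~Gautam, V.~Toledano Laredo, C.~Wendlandt, The meromorphic R-matrix of the Yangian, arXiv:1907.03525.

\bibitem{HZ} D.~Hernandez, H.~Zhang, Shifted Yangians and polynomial R-matrices, arXiv:2103.10993.

\bibitem{Z} H.~Zhang, Theta series for quantum loop algebras and Yangians, arXiv:2307.04043.

\bibitem{M} J.~Milot, Coproduct of modified Drinfeld--Cartan series for Yangians and quantum affine algebras in type A, arXiv:2603.09537.

\bibitem{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, A.~Weekes, Comultiplication for shifted Yangians and quantum open Toda lattice, Adv. Math. 327 (2018) 349, arXiv:1608.03331.

\bibitem{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin, On a class of representations of the Yangian and moduli space of monopoles, Commun. Math. Phys. 260 (2005) 511.

\bibitem{KPW} J.~Kamnitzer, K.~Pham, A.~Weekes, Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians, arXiv:2009.11791.

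\bibitem{GLO} A.~Gerasimov, D.~Lebedev, S.~Oblezin, Baxter operator and Archimedean Hecke algebra, Commun. Math. Phys. 284 (2008) 867.

\bibitem{SS} G.~Schrader, A.~Shapiro, K-theoretic Coulomb branches of quiver gauge theories and cluster varieties, arXiv:1910.03186.

\bibitem{Z2} H.~Zhang, Unitriangular R-matrices of quantum affine algebras and Yangians via Theta series, arXiv:2607.02287.

\bibitem{T} J.~Tate, Fourier analysis in number fields and Hecke's zeta-functions, in: Algebraic Number Theory (J.W.S.~Cassels, A.~Fr\"ohlich, eds.), Academic Press, 1967.

\end{thebibliography}

\end{document}
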